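\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\I{\mathrm{i}}
\def\s{\mathfrak{s}}
\def\T{\mathcal{T}}
\def\Z{\mathcal{Z}}
\def\W{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On rotating vortex patches with algebraic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study simply connected uniformly rotating vortex patches bounded by
an oval of an algebraic curve. The main result is that Kirchhoff's
ellipses are the only such patches whose boundary is that of a
multi-sheeted algebraic domain (for instance, any rational curve), and
the only ones whose Schwarz function is indecomposable. For an
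arbitrary algebraic oval, steady rotation forces the Cauchy transform
to be algebraic and the exterior Green function to be single-valued on
the Riemann surface of the curve. One degenerate class of ovals is
left undecided.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{V-state} is a patch of constant vorticity which rotates
rigidly under the planar Euler equation. Kirchhoff showed that ellipses
are V-states. Others were found numerically by Deem and Zabusky
\cite{DZ} and by bifurcation from the disk by Burbea \cite{Bu}. They
form global branches and have analytic boundaries \cite{HMV13},
\cite{CCG}, \cite{HMW}. Among simply connected V-states, however, only
the ellipses (disks included) are known in closed form, and one may ask
whether any other is bounded by an algebraic curve.

The best result of this kind known to us says that a V-state whose
exterior conformal map is a Laurent polynomial is an ellipse. See the
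recent work of Hmidi \cite[Section 4.3]{Hm}, where it is proved anew
and attributed to Burbea. The rigidity theorems in \cite{GPSY} are of
another nature: they restrict the angular velocity.

The ellipse indicates what to look for. Its complexified boundary is
$$
z=\zeta+\frac{\varepsilon}{\zeta},\qquad
w=\frac1\zeta+\varepsilon\zeta\qquad(0\le\varepsilon<1),
$$
with $w=\bar z$ for $|\zeta|=1$, and
\begin{equation}\label{model}
w\,dz=(1-\varepsilon^2)\frac{d\zeta}{\zeta}
+\frac\varepsilon2\,d(\zeta^2+\zeta^{-2}).
\end{equation}
So the residues of $w\,dz$ reproduce the exterior Green function
$\log|\zeta|$, multiplied by the area over $\pi$. We shall prove that
this happens for every algebraic V-state, and then use it to recover
the ellipse.

The method comes from the work of Gustafsson and Tkachev \cite{GT} on
the exponential transform. One replaces the plane domain by a conjugate
pair of meromorphic functions on a symmetric Riemann surface, treats
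all branches of the Schwarz function together, and keeps track of the
sheets by an integer-valued counting function. We obtain a complete
answer for the multi-sheeted algebraic domains of \cite{GT}, and for
all other algebraic ovals outside one degenerate class, described after
Theorem~\ref{main}. For that class we have only necessary conditions,
so the question is not settled in full generality.

Sections~\ref{sec:cauchy} and \ref{sec:multi} recall the tools. The
theorems are formulated in Section~\ref{sec:main}, their proofs occupy
Section~\ref{sec:proof}, and Section~\ref{sec:examples} discusses
hypotrochoids and some non-rational ovals.

\section{The Cauchy transform and steady rotation}\label{sec:cauchy}

Throughout, $D$ is the interior of a regular analytic Jordan curve
$\Gamma$, and $D_-=\P\setminus\overline D$. We let $\Phi$ be a
conformal map of $D_-$ onto $\{|\zeta|>1\}$ fixing $\infty$. The Cauchy
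transform
$$
C(z)=\frac1\pi\int_D\frac{d{\rm Area}(\xi)}{z-\xi}
$$
is continuous. It equals a holomorphic function $C_-$ in $D_-$, and
equals $\bar z-C_+$ in $D$ with $C_+$ holomorphic. At infinity
$$
C_-(z)=\frac Az+O(z^{-2}),\qquad A=\frac{{\rm Area}(D)}{\pi}>0 .
$$
The Schwarz function $S$ is holomorphic near $\Gamma$ and equals
$\bar z$ on $\Gamma$. Both $C_\pm$ continue across $\Gamma$, and
\begin{equation}\label{jump}
S=C_++C_- .
\end{equation}

The velocity induced by unit vorticity in $D$ is
$\frac\I2\overline C$. Hence $D$ rotates about the origin with angular
velocity $\lambda/2$ exactly when
$$
2\re(C\,dz)=\lambda\,d|z|^2\quad\text{along }\Gamma;
$$
compare \cite{HMV13}, \cite{HMV15}. Most of our arguments allow a more
general right member.

\begin{definition}
$D$ is \emph{steady in a polynomial flow} if
$2\re(C\,dz)=dR(z,\bar z)$ along $\Gamma$ for some real-valued
polynomial $R(z,\bar z)$. It is a \emph{V-state} if this holds with
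$R=\lambda z\bar z$, $\lambda$ real.
\end{definition}

Write $h^*(w)=\overline{h(\bar w)}$. With $w=S(z)$, the condition
becomes either of the two identities
\begin{align}
C_-(z)\,dz+C_-^*(w)\,dw&=dR(z,w),\label{ext}\\
C_+(z)\,dz+C_+^*(w)\,dw&=d\bigl(zw-R(z,w)\bigr).\label{int}
\end{align}
They hold near $\Gamma$ and persist under analytic continuation.

\section{Algebraic ovals and multi-sheeted algebraic domains}
\label{sec:multi}

From now on $\Gamma$ is an \emph{algebraic oval}, which means that $S$
is algebraic. Let $M$ be the compact Riemann surface of $S$. Its
function field is generated by $z$ and $w=S$, and it has an
anticonformal involution $J$ with $w=\overline{z\circ J}$. Both
functions have the same degree $n$. We denote the branches of $S$ by
$S_1,\dots,S_n$, and identify $\Gamma$ with its lift to $M$, which is a
component of the fixed point set of $J$.

\begin{definition}
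$\Gamma$ is \emph{dividing} if $M\setminus\Gamma$ is disconnected.
$S$ is \emph{indecomposable} if there is no field strictly between
$\C(z)$ and $\C(z,w)$, that is, if its monodromy group is primitive.
\end{definition}

If $\Gamma$ is dividing, $J$ exchanges the two halves $M_+$ and $M_-$
of $M\setminus\Gamma$. We take $M_-$ to be the half containing the
exterior side of $\Gamma$. The pair $(M_+,z)$ is then a multi-sheeted
algebraic domain in the sense of \cite{GT}. Every oval of genus zero is
dividing.

The following description of the continuation of $C_-$ is standard. See
\cite{PRY} for Cauchy integrals of algebraic functions, and \cite{HS}
for a homological study of their algebraicity in the case of ovals.
Intersection numbers with $\Gamma$ count $+1$ for a crossing from the
exterior side to the interior side. Let $I=C_-$ in $D_-$ and $I=-C_+$
in $D$. This function is bounded.

\begin{lemma}\label{cont}
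Let $\gamma$ be a path in $\C$ with endpoints off $\Gamma$, avoiding
the poles and branch points of all the $S_j$, and let
$\gamma_1,\dots,\gamma_n$ be its lifts to $M$. Then the germ of $I$ at
the initial point continues along $\gamma$ to
$$
I+\sum_{j}(\gamma_j\cdot\Gamma)\,S_j ,
$$
where $S_j$ is the branch at the endpoint of $\gamma_j$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ crosses $\Gamma$ finitely often and
transversally. At each crossing exactly one lift crosses the oval in
$M$, and by (\ref{jump}) the corresponding branch of $S$ is added or
subtracted.
\end{proof}

We need one more classical object, see \cite{FK}. If $\varphi$ is a
meromorphic differential on a compact Riemann surface, there is a real
function $U[\varphi]$, unique up to a constant, which is harmonic
except for a singularity $\re({\rm res}\,\varphi)\log|s|$ at each pole,
$s$ being a local parameter. Modulo constants, $U[\varphi]$ is additive
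in $\varphi$, vanishes on exact differentials, and commutes with
pull-back by holomorphic maps. For an anticonformal involution $J$,
$$
U[\,\overline{J^*\varphi}\,]=U[\varphi]\circ J .
$$

\section{Statement of the main result}\label{sec:main}

\begin{theorem}\label{main}
Let $D$ be a V-state bounded by an algebraic oval $\Gamma$. Then $D$ is
an ellipse if at least one of the following holds.
\begin{itemize}
\item[(a)] $\Gamma$ is dividing.
\item[(b)] $S$ is indecomposable; for example, $n$ is prime.
\item[(c)] There is no relation $\sum t_jS_j=0$ with integers $t_j$,
not all zero, whose sum is zero.
\item[(d)] The complexified curve has only smooth branches in $\C^2$,
and does not pass through the circular points at infinity.
\end{itemize}
\end{theorem}

No symmetry is assumed, and there is no restriction on the degree, the
genus or the angular velocity. We have not been able to exclude ovals
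for which (a)--(d) all fail. Parts (i) and (ii) of the next theorem
apply to these as well.

\begin{theorem}\label{structure}
Let $D$ be bounded by an algebraic oval and steady in a polynomial
flow.
\begin{itemize}
\item[(i)] The functions $C_+$ and $C_-$ are algebraic.
\item[(ii)] Near $\Gamma\subset M$ we have
$U[w\,dz]=A\log|\Phi(z)|+{\rm constant}$.
\item[(iii)] If {\rm(a)}, {\rm(b)} or {\rm(c)} holds, then $S$ is
meromorphic in $D_-$.
\end{itemize}
\end{theorem}

Part (ii) is the general form of (\ref{model}). Case (a) of
Theorem~\ref{main} contains the following extension of the theorem on
Laurent polynomials.

\begin{corollary}
A simply connected V-state with regular analytic boundary is an ellipse
if its boundary is a rational curve. This is so when the interior or
the exterior conformal map is rational, and when the boundary can be
parametrized by a trigonometric polynomial.
\end{corollary}

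\section{Proof of the main result}\label{sec:proof}

We prove Theorem~\ref{structure} first. The special form of $R$ is used
only in Section~\ref{last}.

\subsection{The periods of the Cauchy transform}

Let $L_z$ and $L_w$ be the Galois closures of $z:M\to\P$ and
$w:M\to\P$. Let $L$ be a compact Riemann surface covering both,
compatibly with their projections to $M$. On $L$ all branches are
single-valued, so there are maps
$$
x_j=(z,w_j),\qquad x_j'=(z_j,w)\qquad(j=1,\dots,n)
$$
from $L$ to $M$, with $x_1=x_1'$ the projection. Let $\sigma\in H^1(M)$
be the class whose periods are the intersection numbers with $\Gamma$.

By Lemma~\ref{cont}, continuation along a loop $\gamma$ in $L$ adds
$\sum_j(\int_\gamma x_j^*\sigma)\,w_j$ to $C_-(z)$. Since $J$ reverses
intersection numbers with $\Gamma$, it adds
$-\sum_j(\int_\gamma {x_j'}^*\sigma)\,z_j$ to $C_-^*(w)$. The right
member of (\ref{ext}) does not change. Therefore
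\begin{equation}\label{symbol}
\s:=\sum_jx_j^*\sigma\otimes w_j\,dz
=\sum_j{x_j'}^*\sigma\otimes z_j\,dw .
\end{equation}
Here the first factors lie in $H^1(L,\C)$ and the second are
meromorphic differentials. The first expression shows that $\s$ comes
from $L_z$ and is invariant under the Galois group of $L_z$ over the
$z$-sphere. The second shows the same for $L_w$.

We claim that $\s=0$. This gives (i): the function $C_-$ is then
single-valued on $L$ minus a finite set, and by Lemma~\ref{cont} it has
at worst poles there. In the next two subsections we assume that
$\s\ne0$, so that $M$ has positive genus. We put
$$
\T=\Bigl\{\int_\gamma\s:\gamma\in H_1(L,\C)\Bigr\}.
$$
This is a nonzero finite-dimensional space of meromorphic
differentials, stable under both Galois groups.

\subsection{A common quotient}

Using invariant differentials to find a common quotient of a
correspondence is a familiar device; compare \cite{HI}.

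\begin{lemma}\label{quotient}
Some nonconstant function $t$ on $M$ is rational both in $z$ and in
$w$.
\end{lemma}

\begin{proof}
Suppose not. Let $\mathcal H\subset H^1(L,\C)$ be the smallest subspace
with $\s\in\mathcal H\otimes\T$. The $(1,0)$-parts of the classes in
$\mathcal H+\overline{\mathcal H}$ form a nonzero space of holomorphic
differentials, stable under both Galois groups. These groups multiply
the Wronskian of a basis by roots of unity. So some power of the
Wronskian is a holomorphic differential $\varpi\neq0$, of weight $h$
say, which is rational both in $z$ and in $w$. On a finite branched
cover of $L$ we can write $\varpi=(d\xi)^h$, with $d\xi$ holomorphic.

The functions $\eta/d\xi$, $\eta\in\T$, form the solution space of a
unique equation
$$
y^{(r)}+c_1y^{(r-1)}+\dots+c_ry=0,
$$
where derivatives are taken with respect to $\xi$. Continuation around
a loop in the $z$-plane preserves $\T$ and multiplies $d\xi$ by an
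$h$-th root of unity. Hence each $c_i^h$ is rational in $z$, and
likewise in $w$. So the $c_i$ are constant. The solution space cannot
contain $\xi$, or $e^{c\xi}$ with $c\ne0$, since these would be
nonconstant holomorphic functions on a compact surface. It follows that
$\T=\C\,d\xi$. Thus $\s=\theta\otimes\eta$ with $\theta\neq0$ a
cohomology class and $\eta\neq0$ holomorphic.

For a class $\theta'$ and a meromorphic differential $\varphi$ set
$$
\ell(\theta'\otimes\varphi)=\frac{1}{\deg(L/M)^2}\,
(\theta',\theta)\cdot\I\int_L\varphi\wedge\bar\eta .
$$
Here $(\ ,\ )$ is the Hodge inner product, and the integral is a
principal value, obtained by removing small coordinate disks at the
poles. By Stokes' theorem it does not depend on the coordinates, and it
vanishes when $\varphi$ is exact. The normalization makes $\ell$
independent of the cover on which it is computed. Since $\s$ is
invariant, so is $\ell$ under each of the two Galois groups. All terms
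in either sum in (\ref{symbol}) therefore contribute equally:
$$
\ell(\s)=n\,\ell(x_1^*\sigma\otimes w\,dz)
=n\,\ell(x_1^*\sigma\otimes z\,dw).
$$
Adding, we get $2\ell(\s)=n\,\ell(x_1^*\sigma\otimes d(zw))=0$. But
$\ell(\s)>0$.
\end{proof}

\subsection{The periods vanish}

Now take $L$ to be the Galois closure of $t:M\to\P$. Let $G$ be the
finite group generated by the Galois groups of $L$ over $z$ and over
$w$. It leaves $\s$ and $\T$ invariant.

Form a bipartite graph with vertex sets
$$
\Z=\{z\circ g:g\in G\},\qquad \W=\{w\circ g:g\in G\},
$$
regarded as disjoint. Its edges are the maps $e=x_1\circ g$, and $e$
joins $z\circ g$ to $w\circ g$. The two vertex sets have the same
cardinality $N$, because $z$ and $w$ have the same degree.

Given $\eta=\int_\gamma\s\in\T$, put $c_e=\int_\gamma e^*\sigma$. For a
vertex $v$ let $Y_v=\sum c_ev'$, summed over the edges $e=vv'$ at $v$.
Applying the elements of $G$ to (\ref{symbol}) gives
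\begin{equation}\label{system}
Y_v\,dv=\eta\quad\text{for every vertex }v .
\end{equation}
Summing over all vertices, we find
\begin{equation}\label{primitive}
\eta=dF,\qquad\text{where}\quad
2NF=\sum_{e=vv'}c_e\,vv'=\sum_{v\in\Z}vY_v .
\end{equation}

For $q\in L$ let $\mu(q)=1+\min_{\eta\in\T}\ord_q\eta$, and let
$a_v(q)$ be the local degree of $v$ at $q$. The function $\mu$ is
$G$-invariant, and the Galois group over $z$ is transitive on the
fibers of $z$. Hence there is a function $m$ on $\P$ such that
\begin{equation}\label{m}
\frac{\mu(q)}{a_v(q)}=m(v(q))\quad(v\in\Z),\qquad
\frac{\mu(q)}{a_v(q)}=m(\overline{v(q)})\quad(v\in\W).
\end{equation}
The same function $m$ occurs twice because the two descriptions of $\T$
in (\ref{symbol}) are mirror images of each other. Put
$\kappa=-m(\infty)$.

\smallskip
\emph{The poles.} Choose $\eta\in\T$ having the minimal order at every
point where some vertex has a pole. By (\ref{system}), $F$ can have
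poles only at such points, and it has at least one. Hence $\kappa>0$,
and all these points are poles of $F$. We show that at a pole $q$ of
$F$ \emph{all} vertices are infinite, and that $\kappa\le2$.

Fix a local parameter at $q$, and let a superscript $0$ denote the
constant term of a Laurent series. By (\ref{primitive}),
\begin{equation}\label{euler}
\sum_{v\in\Z}(v-v^0)Y_v=2NF-\sum_{v\in\W}Y_v^0\,v .
\end{equation}
Divide by $F$ and take the limit at $q$. Since $Y_v=dF/dv$, a term on
the left tends to $\kappa$ if $v(q)=\infty$, and to the negative number
$\mu(q)/a_v(q)$ otherwise.

On the right, the vertices which are finite at $q$ contribute nothing.
For an infinite vertex,
$$
|v|\asymp|F|^{1/\kappa},\qquad |Y_v|\asymp|F|^{1-1/\kappa}.
$$
Thus $Y_v^0=0$ if $\kappa<1$, and $v=o(F)$ if $\kappa>1$, while
$Y_v^0v/F\to1$ if $\kappa=1$. So the right member of (\ref{euler}),
divided by $F$, tends to $2N$ if $\kappa\ne1$, and to a limit $\ge N$
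if $\kappa=1$.

On the other hand $Y_v$ is a linear combination of vertices, so
$1-1/\kappa\le1/\kappa$, that is, $\kappa\le2$. In both cases the limit
on the right is therefore at least $N\kappa$. This forces all vertices
in $\Z$ to be infinite at $q$. The same argument applies to $\W$.

\smallskip
\emph{The finite points.} At all remaining points every vertex is
finite, hence so is every $Y_v$, for any $\eta\in\T$. By (\ref{system})
this gives $m\ge1$ on $\C$. For the chosen $\eta$, the function
$Y_z=\eta/dz$ has $(\kappa-1)\deg z$ poles on $L$, and at least
$(m(z_0)-1)\deg z$ zeros above each $z_0\in\C$. Consequently
\begin{equation}\label{budget}
\sum_{z_0\in\C}\bigl(m(z_0)-1\bigr)\le\kappa-1\le1 .
\end{equation}

Suppose that $m(z_0)>1$, and take $q$ with $z(q)=z_0$. Let $v$ be a
vertex with $a_v(q)$ minimal, so that $a_v(q)<\mu(q)$. For an
$\eta\in\T$ of minimal order at $q$, the function $Y_v$ vanishes at $q$
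to order exactly $\mu(q)-a_v(q)$. But a linear combination of vertices
which vanishes at $q$ does so to order at least $a_v(q)$. Thus
$\mu(q)\ge2a_v(q)$, and by (\ref{m}) we have $m\geq2$ at some point of
$\C$. By (\ref{budget}), $m=1$ on $\C$ except for at most one point
$z_0$, where $m=2$.

Finally let $x\in M$, and let $a$ and $b$ be the local degrees of $z$
and $w$ at $x$. By Lemma~\ref{quotient}, in suitable coordinates on the
two spheres the branch at $x$ lies on a curve $z^r=w^s$. Hence $a$ and
$b$ are coprime. By (\ref{m}),
$$
a\,m(z(x))=b\,m(\overline{w(x)}).
$$
At the poles, which are common to $z$ and $w$, this gives $a=b=1$.
Elsewhere $a>1$ is possible only if $a=2$ and $w(x)=\bar z_0$. So $z$
has at most $n$ critical points on $M$, all simple. The
Riemann--Hurwitz formula shows that $M$ has genus zero, a
contradiction. Thus $\s=0$, and (i) is proved.

\subsection{The Green function}

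By (i), the differentials $\varphi_\pm=C_\pm\,dz$ are meromorphic on
the compact Riemann surfaces of $C_\pm$. The closed disk $\overline D$
lifts to the first of these surfaces and $\overline{D_-}$ to the
second.

Both surfaces, and also $M$, are covered by the surface $\tilde M$ with
function field $\C(z,w,C_-)$. By (\ref{ext}) this field contains
$C_-^*(w)$. It is therefore stable under conjugation along $\Gamma$,
and $J$ lifts to $\tilde M$, fixing the lift of $\Gamma$ pointwise.
Equations (\ref{ext}) and (\ref{int}) say that
$\varphi_\pm+\overline{J^*\varphi_\pm}$ is exact on $\tilde M$. So
$$
U[\varphi_\pm]+U[\varphi_\pm]\circ J={\rm constant},
$$
and both $U[\varphi_\pm]$ are constant on $\Gamma$.

Now $U[\varphi_+]$ is harmonic in $D$, so it is constant there, and
hence everywhere. The only singularity of $U[\varphi_-]$ in $D_-$ is
$A\log|z|$ at infinity, so it equals $A\log|\Phi|$ plus a constant.
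Since $w\,dz=\varphi_++\varphi_-$, part (ii) follows.

\subsection{Counting sheets}

Let $u=A^{-1}U[w\,dz]$, normalized to vanish on $\Gamma$, and let
$\tau=2\partial u$. Then $u\circ J=-u$ on $M$, and $\tau$ is a
meromorphic differential on $M$ which equals $d\log\Phi(z)$ near
$\Gamma$.

Let $M_1$ be the Riemann surface of the algebraic function
$\Phi'/\Phi=\tau/dz$. Then $z:M\to\P$ factors through a map
$p:M\to M_1$, of degree $k$ say. Since $\tau$ descends to $M_1$, so
does $u$: we have $u=u_1\circ p$, where $u_1$ is the mean of $u$ over
the fibers. The closed disk $\overline{D_-}$ is embedded in $M_1$, and
$u_1=\log|\Phi|$ on it. Its complement $E$ in $M_1$ is connected.

If a function has the singularity $-\nu\log|s|$, we call $\nu$ its
\emph{charge}. The only charge of $u_1$ in $\overline{D_-}$ is $+1$, at
infinity. Let $d\ge1$ be the total positive charge of $u_1$. The total
negative charge is then $-d$, and all of it lies in $E$.

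\smallskip
\emph{Case} (a). Consider, as in \cite{GT}, the counting function
$$
\rho(y)={\rm card}\{x\in M_-:p(x)=y\},
$$
with multiplicities. The map $p$ takes $\Gamma=\partial M_-$
bijectively onto $\partial D_-$. Hence $\rho$ equals an integer $j$ on
$D_-$ and $j-1$ on $E$. The counting function of $M_+$ equals $k-j+1$
on $E$. It follows that $u$ has positive charge $(j-1)d+1$ in $M_-$,
and negative charge $-(k-j+1)d$ in $M_+$. These are opposite, because
$u\circ J=-u$. Thus
$$
(k-2j+2)\,d=1,
$$
and so $d=1$. By the maximum principle $u_1<0$ in $E$. In other words,
$$
\{u>0\}=p^{-1}(D_-),\qquad \{u<0\}=p^{-1}(E).
$$

The involution $J$ exchanges these two sets. So on $\{u<0\}$ we have
$\bar w\in D_-$ and $\tau=-d\log\Phi^*(w)$. Near a point where $u=0$,
both $z$ and $\bar w$ are close to $\Gamma$, and
$$
\Phi(z)\Phi^*(w)=c
$$
for a constant $c$ of modulus one. As $\Phi$ is univalent near
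$\Gamma$, the set $\{u=0\}$ consists of disjoint curves $\Gamma_c$,
each determined by its constant $c$ and mapped bijectively onto
$\Gamma$ by $z$. We have $\Gamma_1=\Gamma$ and
$J\Gamma_c=\Gamma_{\bar c}$.

Let $X$ be the component of $\{u<0\}$ adjacent to $\Gamma$, and let
$\Lambda$ be the group of multipliers $\exp\oint\tau$ of loops in
$\overline E$. A path in $\overline X$ from a point of $\Gamma$ to the
point of $\Gamma_c$ with the same $z$ projects to a loop with
multiplier $1/c$. Conversely, every loop based on $\partial E$ and
avoiding the branch values lifts to such a path. Hence $\partial X$ is
the union of the $\Gamma_c$ with $c\in\Lambda$.

Since $\Lambda$ is a group of unimodular numbers, $JX$ has the same
boundary as $X$. If $\Lambda$ contained some $c\ne1$, the two sides of
$\Gamma$ could be joined through $X$, $\Gamma_c$ and $JX$, contrary to
(a). So $JX$ is a component of $p^{-1}(D_-)$ bounded by $\Gamma$ alone.
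It is mapped by $z$ onto $D_-$ with degree one, and $S$ is meromorphic
in $D_-$.

\smallskip
\emph{Case} (b). Either $k=1$ or $M_1$ is the $z$-sphere. If $k=1$,
then $w$ is meromorphic on $M_1\supset D_-$, as required.

In the other case $u=u_1(z)=-u_1(\bar w)$. At a positive pole of $u$,
the point $\bar w$ is a negative pole of $u_1$, so $w$ is finite. As
$w\,dz$ has a nonzero residue there, $z$ must be infinite. Thus $d=1$.
At a point of $M$ above $z=\infty$ we have
$|w-w_0|\asymp|z|^{-1/\nu}$, where $-\nu\geq-1$ is the charge of $u_1$
at $\bar w_0$. A nonzero residue of $w\,dz$ requires $\nu=1$. Hence
$u_1=\log|z-\bar w_0|+{\rm constant}$, the oval is a circle, and $S$ is
rational.

\smallskip
\emph{Case} (c). If $\Gamma$ is not dividing, then $\sigma\ne0$. So
there is a loop $\gamma$ in $L$ for which the integers
$t_j=\int_\gamma x_j^*\sigma$ are not all zero. Their sum is the
intersection number of two closed curves on the sphere, hence zero.
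Since $\s=0$, we have $\sum t_jS_j=0$. Thus (c) implies (a), and
Theorem~\ref{structure} is proved.

\subsection{Recovering the ellipse}\label{last}

Now let $R=\lambda zw$. We first show that (d), too, makes $S$
meromorphic in $D_-$. By (\ref{ext}),
$$
V=\frac{C_-(z)-\lambda w}{dw}=\frac{\lambda z-C_-^*(w)}{dz}
$$
is a meromorphic section over $L$ of the pull-back of the tangent
bundle of $M$.

Under (d), the functions $z$ and $w$ have the same polar divisor, and
at every other point of $M$ one of them is a local coordinate. By
Lemma~\ref{cont}, all branches of $C_-$ are then finite at finite
points and are $O(z)$ at infinity. The same holds for $C_-^*$. Hence
$V$ is holomorphic, and it vanishes at the poles of $z$. If
$V\not\equiv0$, the tangent bundle of $M$ has positive degree, so $M$
is a sphere and (a) holds. If $V\equiv0$, then $\lambda S=C_-$, and
$\lambda\ne0$ because $A>0$. Either way $S$ is meromorphic in $D_-$.

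In all four cases, then, $C_+=S-C_-$ is a rational function with the
same poles as $S$ has in $D_-$. With $w=S(z)$ we have in $D_-$
\begin{equation}\label{final}
C_+(z)\,dz+C_+^*(w)\,dw=(1-\lambda)\,d(zw).
\end{equation}
If $C_+$ is a constant $c$, then $(z-\bar c)(S-c)$ is holomorphic in
$D_-$ and real on $\Gamma$. It is therefore constant, and $\Gamma$ is a
circle. This covers $\lambda=1$, since then $\re(C_+dz)=0$ on $\Gamma$
and $C_+=0$. So let $C_+$ be nonconstant and $\lambda\ne1$.

Suppose that $C_+$ has a pole of order $l\ge1$ at infinity. The second
term of (\ref{final}) grows like $z^{l^2+l-1}dz$ and the others are
$O(z^l)\,dz$, so $l=1$. At a finite pole of $S$ of order $r$, the
second term would have a pole of order $2r+1$ and the others of order
at most $r+1$. Thus there is no finite pole, and $C_+$ is linear.
Integrating (\ref{final}) along $\Gamma$ shows that $\Gamma$ lies on a
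conic. It is an ellipse.

Suppose finally that $C_+(\infty)=c$ is finite. Then $C_+$ has a pole
$z_0\in D_-\cap\C$, of order $r$ say. The terms of order $r+1$ in
(\ref{final}) at $z_0$ give
$$
\bar c=(1-\lambda)z_0 .
$$
In particular $z_0$ is the only pole. As $z\to\infty$ we have $w\to c$,
and (\ref{final}) reads
\begin{equation}\label{atinfinity}
C_+^*(w)\,dw=-\lambda c\,dz+O(dz/z).
\end{equation}
If $\lambda z_0\neq0$, then $\bar c\ne z_0$ and $\lambda c\ne0$. The
left member of (\ref{atinfinity}) is then regular at infinity while the
right one is not. Hence $\lambda z_0=0$, so that $\bar c=z_0$ and
$\lambda c=0$.

Now $C_+^*$ has a pole of order $r$ at $w=c$, and (\ref{atinfinity})
forces $r=1$. But then $(z-z_0)(S-\bar z_0)$ is holomorphic in $D_-$
and real on $\Gamma$. So $\Gamma$ is a circle whose center $z_0$ lies
outside it, which is absurd. This completes the proof of
Theorem~\ref{main}.

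\section{Examples}\label{sec:examples}

\subsection{The ellipse and the hypotrochoids}

For the ellipse of the introduction,
$$
C_+=\varepsilon z,\qquad C_-=\frac{1-\varepsilon^2}{\zeta},
$$
and (\ref{final}) holds with $\lambda=(1-\varepsilon^2)/2$. In terms of
the semiaxes $a,b=1\pm\varepsilon$, the angular velocity is
Kirchhoff's $ab/(a+b)^2$.

More generally, let $D_-$ be the image of $\{|\zeta|>1\}$ under
$$
z=\zeta+\varepsilon\zeta^{-l},\qquad 0<\varepsilon<1/l .
$$
The Schwarz function has its only pole in $D_-$ at infinity, so $C_+$
is a polynomial. By (\ref{int}), $D$ is steady in the polynomial flow
$$
R=|z|^2-2\re\int C_+\,dz .
$$
Hence the conclusion of Theorem~\ref{structure}(iii) cannot be
strengthened to that of Theorem~\ref{main}. For $l\ge2$ these domains
are the first approximations to Burbea's $(l+1)$-fold V-states. By
Theorem~\ref{main}, no rational curve represents those V-states
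exactly.

\subsection{Non-rational ovals}

The level curves of Neumann's oval,
$$
z^2w^2-z^2-w^2-2r^2zw=\alpha ,
$$
are classified in \cite{GT}. When irreducible they have $n=2$, and for
$\alpha>0$ they have genus one and are not dividing. By (b), no regular
oval of an irreducible curve in this family bounds a V-state. The same
applies to the Cassini ovals $|z^2-1|=c$ with $c>0$, $c\neq1$. The
curve $x^4+y^4=1$ is covered by (d). So is every oval of a nonsingular
or nodal irreducible curve of degree at least three which avoids the
circular points.

\end{document}
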